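\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=22mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bm}{{\bf m}}
\newcommand{\bp}{{\bf p}}
\newcommand{\bq}{{\bf q}}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\J}{\mathcal J}

\begin{document}

\title[Sharp Markov--Bernstein-type inequality]{Sharp order of the constant in the Markov--Bernstein-type inequality for $\mathbb R^2$-valued polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosov proved that, for two polynomials of degree at most $d$ and a product measure with marginal densities bounded by $1$, the mean Gram determinant of the gradients is at least $2^{-71d}(d!)^{-4}$ times the Gram determinant of the $d$-th derivatives. We determine the best constant in this inequality up to absolute factors. It has order $\theta^{-d}((d-1)!)^{-4}$, where $\theta=64e^{8\mathsf K/\pi}=659.4\ldots$ and $\mathsf K$ is Catalan's constant. This order is attained already in two variables.
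\end{abstract}

\maketitle

\section{Introduction}

We write $\mathcal P_d(\mathbb R^n)$ for the real polynomials of degree at most $d$ in $n$ variables, and $G(h_1,h_2)$ for the Gram matrix of two vectors or tensors. Let $C_*(d)$ be the largest constant such that
\begin{equation}\label{eq-main}
\int_{\mathbb R^n}\det G(\nabla f_1,\nabla f_2)\,d\mu\ge C_*(d)\det G(D^df_1,D^df_2)
\end{equation}
for all $n\ge2$, all $f_1,f_2\in\mathcal P_d(\mathbb R^n)$, and all products $\mu=\mu_1\otimes\ldots\otimes\mu_n$ of probability measures with densities bounded by $1$. With $\mathsf K=\sum_{j\ge0}(-1)^j(2j+1)^{-2}$, set
\[
\kappa:=\int_0^1\ln(1+|\cos\pi t|)\,dt=\frac{4\mathsf K}{\pi}-\ln2=0.473\ldots,
\qquad
\theta:=256e^{2\kappa}=64e^{8\mathsf K/\pi}.
\]
Our main result is the following two-sided estimate.

\begin{theorem}\label{th-main}
There are absolute constants $c_1,c_2>0$ such that, for every $d\in\mathbb N$,
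\[
\frac{c_1}{\theta^{d}\,((d-1)!)^4}\le C_*(d)\le\frac{c_2}{\theta^{d}\,((d-1)!)^4}.
\]
The upper bound holds even if \eqref{eq-main} is required only for $n=2$ and the uniform measure on $[-\frac12,\frac12]^2$.
\end{theorem}

Inequality \eqref{eq-main} is due to Kosov \cite[Theorem~1.1]{Kos}, who obtained
\[
C_*(d)\ge2^{-71d}(d!)^{-4}.
\]
It answered a question of Nourdin, Nualart, and Poly on the Malliavin determinant of two elements of a Wiener chaos, which had been settled for $d\le4$ in \cite{NNP,NT}. An earlier estimate in \cite{Kos-ac} involved only the largest $2\times2$ minor of the leading coefficients. Scalar inequalities of the same type appear in \cite{GM,Kos-MB}. Theorem~\ref{th-main} replaces the base $2^{71}$ by the exact base $\theta<2^{9.4}$ and also identifies the power of $d$.

\begin{remark}
The constant $c_1$ comes from a compactness argument, and we do not know whether $\theta^d((d-1)!)^4C_*(d)$ converges. A weaker but explicit bound, $C_*(d)\ge2^{-12d}(d!)^{-4}$, is given in Remark~\ref{rem-explicit}. Sharpness refers to the whole class of measures. The best constant for a single measure, such as the Gaussian one, is not determined here.
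\end{remark}

\subsection{Ingredients of the proof}

As in \cite{Kos}, the lower bound combines an algebraic estimate with a scalar one. Here both are needed in optimal form.

For a polynomial $g=\sum a_\bm(g)z^\bm$ of degree at most $k$, put $[g]_k^2:=\sum_{|\bm|=k}|a_\bm(g)|^2$. For a pair $f=(f_1,f_2)$ of polynomials of degree at most $d$, put
\[
J_{rs}:=\partial_rf_1\,\partial_sf_2-\partial_sf_1\,\partial_rf_2,
\qquad
\J=\J(f):=\sum_{r<s}[J_{rs}]_{2d-2}^2.
\]
Let $f_1^\circ,f_2^\circ$ be the homogeneous parts of degree $d$, so that $\J(f)=\J(f^\circ)$, and let
\[
\Omega(x,y):=f_1^\circ(x)f_2^\circ(y)-f_2^\circ(x)f_1^\circ(y)=\sum_{|\bp|=|\bq|=d}\Omega_{\bp\bq}\,x^\bp y^\bq,
\qquad
\|\Omega\|^2:=\sum_{\bp,\bq}\frac{\bp!\,\bq!}{(d!)^2}|\Omega_{\bp\bq}|^2,
\]
where $\bp!=p_1!\ldots p_n!$. Since $\langle D^df_1,D^df_2\rangle=d!\sum_{|\bm|=d}\bm!\,a_\bm(f_1)a_\bm(f_2)$ for real polynomials, the Cauchy--Binet formula gives
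\begin{equation}\label{eq-gram}
\det G(D^df_1,D^df_2)=\tfrac12(d!)^4\|\Omega\|^2 .
\end{equation}
Below, $c$ and $C$ denote positive absolute constants whose values may vary.

\begin{theorem}\label{th-algebr}
For all $d\ge1$, $n\ge2$, and all homogeneous polynomials $f_1,f_2$ of degree $d$ on $\mathbb C^n$,
\[
\J(f)\ge c\,d^4e^{-2\kappa d}\,\|\Omega\|^2 .
\]
\end{theorem}

The idea of restricting $f$ to a random complex plane is taken from \cite{Kos}. We add three things to it. The first is a bound for $\Omega$ by Mahler measures of a Wronskian, which we derive from a theorem of Karp and Purbhoo \cite{KP}. The second is the solution of an extremal problem, which shows that the worst planes are two-dimensional coordinate planes. The third is a choice of random planes, adapted to the monomials of $\Omega$, that loses no power of $d$.

The number $\theta$ equals $64\delta^4$, where $\delta=e^{2\mathsf K/\pi}=1.7916\ldots$ is Boyd's constant for products of two polynomials on the unit circle \cite{Boyd}. Our extremal example is modeled on the one in that problem, where equally spaced zeros are split between two half-circles.

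The scalar estimate is a sharp version of the corresponding bound in \cite{Kos}.

\begin{theorem}\label{th-scalar}
Let $\mu$ be as in \eqref{eq-main} and let $h_m:=\frac1{2m+1}\binom{2m}{m}^{-2}$. For every $g\in\mathcal P_k(\mathbb R^n)$,
\[
\int_{\mathbb R^n}g^2\,d\mu\ge\sum_{|\bm|=k}h_{m_1}\ldots h_{m_n}\,a_\bm(g)^2\ge16^{-k}[g]_k^2 .
\]
\end{theorem}

These two theorems give the lower bound in Theorem~\ref{th-main}. Indeed, $\det G(\nabla f_1,\nabla f_2)=\sum_{r<s}J_{rs}^2$, and hence
\begin{equation}\label{eq-deduce}
\int_{\mathbb R^n}\det G(\nabla f_1,\nabla f_2)\,d\mu\ge16^{2-2d}\J(f)\ge c\,d^4\theta^{-d}\|\Omega\|^2 .
\end{equation}
It remains to apply \eqref{eq-gram}.

\subsection{Structure of the paper}

Section~\ref{sect-algebr} contains the proof of Theorem~\ref{th-algebr}, and Section~\ref{sect-scalar} that of Theorem~\ref{th-scalar}. The example in Section~\ref{sect-example} gives the upper bound in Theorem~\ref{th-main}.

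\section{Algebraic estimate}\label{sect-algebr}

For $d=1$ we have $\J=\frac12\|\Omega\|^2$, so we assume $d\ge2$ in this section. Integrals over the unit circle $\T$ and over spheres are taken with respect to the uniform probability measure. For a polynomial $W$ of one variable, let
\[
M_r(W):=\exp\int_\T\ln|W(r\zeta)|\,d\zeta .
\]

\subsection{A lemma on Wronskians}

We use the following special case of \cite[Theorem~1.3(v)]{KP}, which builds on \cite{MTV}.

\smallskip
\noindent{\it Let $V\subset\mathbb C[z]$ be spanned by two polynomials of degrees $k+1$ and $k$, with Wronskian proportional to $\prod_{i=1}^{2k}(z+z_i)$. For a partition $\lambda$ with character $\chi^\lambda$, let
\[
\beta^\lambda:=\sum_{I\subset\{1,\ldots,2k\},\ |I|=|\lambda|}\ \sum_{\sigma\in\mathfrak S_I}\chi^\lambda(\sigma)\,\sigma\prod_{i\notin I}z_i\in\mathbb C[\mathfrak S_{2k}].
\]
Then the operators $\beta^\lambda$ have a common eigenvector in the Specht module of shape $(k,k)$ whose eigenvalues are the homogeneous Pl\"ucker coordinates of $V$ in the basis $z^j/j!$. The coordinate indexed by $\lambda=(\lambda_1,\lambda_2)$ is the minor in the columns $j=\lambda_2$ and $j=\lambda_1+1$.}

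\begin{lemma}\label{lem-wronsk}
Let $u=\sum_{j=0}^du_jz^j$, $v=\sum_{j=0}^dv_jz^j$, $W=u'v-uv'$, and $B=u_dv_0-u_0v_d$. Then $|B|\le M_1(W)$ and
\begin{equation}\label{eq-wronsk}
|B|\le\frac{120}{d}M_1(W)+e^{d/10}M_{1/10}(W).
\end{equation}
\end{lemma}

\begin{proof}
Let $k=d-1$. Mahler measure is continuous in the coefficients, so by approximation and scaling we may assume that $W=\prod_{i=1}^{2k}(z+z_i)$ with all $z_i\ne0$. The leading coefficient of $W$ is $u_dv_{d-1}-u_{d-1}v_d\neq0$, so the quoted theorem applies to the span of $u$ and $v$. Up to a common factor, its Pl\"ucker coordinates indexed by $\varnothing$ and $(k)$ are $u_1v_0-u_0v_1=\prod z_i$ and $d!\,B$. Since $\beta^\varnothing=\prod z_i$, the number $d!\,B$ is an eigenvalue of $\beta^{(k)}$.

By Schur--Weyl duality, the Specht module is the space $\mathcal S$ of $SU(2)$-invariant vectors in $(\mathbb C^2)^{\otimes2k}$. The orthogonal projection onto $\mathcal S$ is $P=\int_{SU(2)}g^{\otimes2k}\,dg$. For $|I|=k$, let $e_I$ be the basis tensor with $e_2$ in the positions from $I$ and $e_1$ elsewhere. The span of the tensors $e_I$ contains $\mathcal S$. As $|g_{11}|^2$ is uniformly distributed on $[0,1]$,
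\[
|Pe_I|^2=\int|g_{11}|^{2k}\,dg=1/d .
\]
The vectors of $\mathcal S$ fixed by $\mathfrak S_I$ form a line, because $\operatorname{Sym}^k\mathbb C^2$ occurs once in $(\mathbb C^2)^{\otimes k}$. This line contains $Pe_I$. Therefore, for $\xi\in\mathcal S$,
\[
\sum_{\sigma\in\mathfrak S_I}\sigma\xi=k!\,d\,\langle\xi,e_I\rangle Pe_I,
\qquad
\beta^{(k)}\xi=d!\,PA\xi,
\quad\text{where }A:=\bigotimes_{i=1}^{2k}A_i,\ \ A_i:=\operatorname{diag}(z_i,1).
\]
Thus $B=\langle A\xi,\xi\rangle$ for a unit vector $\xi\in\mathcal S$, and
\[
|B|\le\bigl\||A|^{1/2}P\bigr\|^2=\bigl\||A|^{1/2}P|A|^{1/2}\bigr\|\le\int_{SU(2)}\prod_{i=1}^{2k}\bigl\||A_i|^{1/2}g|A_i|^{1/2}\bigr\|\,dg .
\]

Let $\rho_i=\min(|z_i|,|z_i|^{-1})$, and let $\sigma_1\ge\sigma_2$ be the singular values of the $i$-th matrix divided by $\max(1,|z_i|)$. Computing its determinant and Hilbert--Schmidt norm, we find $\sigma_1\sigma_2=\rho_i$ and $\sigma_1-\sigma_2=|g_{11}|(1-\rho_i)$. Hence $(1-\sigma_1)(1+\sigma_2)=(1-\rho_i)(1-|g_{11}|)$, and so
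\[
\sigma_1\le1-\tfrac14(1-\rho_i)(1-|g_{11}|^2).
\]
Put $S=\sum_i(1-\rho_i)$ and recall that $M_r(W)=\prod_i\max(r,|z_i|)$. We obtain
\[
|B|\le M_1(W)\int_0^1e^{-St/4}\,dt\le M_1(W)\min(1,4/S).
\]
This proves the first claim, and it proves \eqref{eq-wronsk} when $S\ge d/30$. If $S<d/30$, we use the inequality $\max(\frac1{10},\rho)\ge e^{-3(1-\rho)}$ on $[0,1]$. It gives $M_1(W)\le e^{3S}M_{1/10}(W)\le e^{d/10}M_{1/10}(W)$.
\end{proof}

\subsection{An extremal problem}

For $a,b\in\mathbb C^N$ and $\lambda\ge0$, set
\[
U_j(\zeta):=|a_j\zeta+b_j|^2,\qquad w_j:=|a_j|^2+|b_j|^2,\qquad
\Psi_\lambda(a,b):=\int_\T\ln\max(\lambda,U_1,\ldots,U_N)\,d\zeta .
\]
The decreasing rearrangement of $U_j$ is $w_j+2|a_jb_j|\cos\pi t$, $t\in[0,1]$. In particular $U_j\le2w_j$, and for $t\le\frac12$ the rearrangement is at most $w_j(1+\cos\pi t)$. Let
\[
L(\ell):=\int_0^\ell\ln(1+\cos\pi t)\,dt,\qquad F(\ell):=\ell\ln(2\ell)+L(\ell),
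\]
so that $F(\frac12)=\kappa/2$. We need three elementary facts:
\begin{gather}
\sum_j\ell_j\ln w_j\le\sum_j\ell_j\ln(2\ell_j)\quad\text{if }\ell_j\ge0,\ \sum_j\ell_j=1,\ \sum_jw_j\le2,\label{eq-gibbs}\\
F(\ell)\le\kappa\ell\quad\text{for }0\le\ell\le\tfrac12,\label{eq-F1}\\
F(\ell)+F(1-\ell)\le\kappa-(\ell-\tfrac12)^2\quad\text{for }0\le\ell\le1.\label{eq-F2}
\end{gather}
The first is Jensen's inequality. For the second, note that $0\le L'\le\ln2$ on $[0,\frac12]$. Hence $\ell F'-F=\ell+\ell L'-L\ge0$, and $F(\ell)/\ell$ increases. For the third, the left-hand side is symmetric about $\frac12$. Since $\sin\pi\ell\le4\ell(1-\ell)$, its second derivative is
\[
\frac1{\ell(1-\ell)}-\frac{2\pi}{\sin\pi\ell}\le4-2\pi<-2 .
\]

\begin{lemma}\label{lem-H}
Let $\alpha,\beta\in[0,1]$ and $w=\alpha^2+\beta^2\in(0,2)$. For every $\ell\in[0,1]$,
\[
H(\ell):=\int_0^\ell\ln(w+2\alpha\beta\cos\pi t)\,dt+(1-\ell)\ln(2-w)+L(1-\ell)\le\kappa-\frac{(w-1)^2}{40}.
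\]
Moreover, $H(\ell)=\kappa$ is possible only if $\alpha=\beta=2^{-1/2}$.
\end{lemma}

\begin{proof}
The function $H$ is concave, so it suffices to consider its critical point $\ell$. With $T=\tan\frac{\pi\ell}2$, this point is given by
\[
\cos\pi\ell=\frac{2(1-w)}{2-(\alpha-\beta)^2},
\qquad\text{that is,}\qquad
T^2=\frac{(\alpha+\beta)^2}{2(2-w)-(\alpha-\beta)^2}.
\]
Since $\alpha,\beta\le1$, we have $2-w\ge|\alpha^2-\beta^2|\ge(\alpha-\beta)^2$. So the last denominator is at least $2-w>0$, and $|\alpha-\beta|\le(\alpha+\beta)T^{-2}$. Consequently, $(\alpha-\beta)^2/w\le2T^{-4}$.

Write $w+2\alpha\beta\cos\pi t=w(1+\cos\pi t)-(\alpha-\beta)^2\cos\pi t$. From $\ln(1+x)\le x$, \eqref{eq-gibbs} and \eqref{eq-F2} we get
\[
H(\ell)\le\kappa-(\ell-\tfrac12)^2+\frac{(\alpha-\beta)^2}{w}\Bigl(\frac T\pi-\ell\Bigr).
\]
The last term can be positive only if $\ell>\frac23$ and $T>2$. In that case it is at most
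\[
\frac{2(T-2)}{3T^4}\le\frac1{12T^2}\le\frac1{48}\le\frac34\Bigl(\ell-\frac12\Bigr)^2 .
\]
Thus $H(\ell)\le\kappa-\frac14(\ell-\frac12)^2$. The claimed bound follows because $|w-1|\le|\cos\pi\ell|\le\pi|\ell-\frac12|$. If $H(\ell)=\kappa$, then $\ell=\frac12$ and $w=1$. The last term then equals $(\alpha-\beta)^2(\frac1\pi-\frac12)$, which forces $\alpha=\beta$.
\end{proof}

\begin{lemma}\label{lem-two}
There are absolute constants $\lambda_0\in(0,1)$ and $c>0$ such that, for all unit vectors $a,b\in\mathbb C^2$,
\[
\Psi_{\lambda_0}(a,b)\le\kappa-c|\langle a,b\rangle|^2 .
\]
If, in addition, $\omega:=|a_1\bar b_1-a_2\bar b_2|\le\frac12$, then $\Psi_{\lambda_0}(a,b)\le\kappa-c$.
\end{lemma}

\begin{proof}
Here $w_1+w_2=2$. After relabeling, the set $\{U_1\ge U_2\}$ has measure $\ell\ge\frac12$. By rearrangement, $\Psi_0\le H(\ell)$ with $\alpha=|a_1|$ and $\beta=|b_1|$. (If $w_1\in\{0,2\}$, then $\Psi_0=0$.) Hence
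\begin{equation}\label{eq-w}
\Psi_0(a,b)\le\kappa-(w_1-1)^2/40,
\end{equation}
and $\Psi_0<\kappa$ unless all four coordinates have modulus $2^{-1/2}$.

The function $\Psi_0$ depends only on $|a_1|$, $|b_1|$, and $\vartheta=\arg(-a_1\bar b_1\bar a_2b_2)\in[-\pi,\pi]$, and it is even in $\vartheta$. When all moduli equal $2^{-1/2}$,
\begin{equation}\label{eq-theta}
\Psi_0=L\Bigl(\frac12+\frac\vartheta{2\pi}\Bigr)+L\Bigl(\frac12-\frac\vartheta{2\pi}\Bigr).
\end{equation}
Since $L''<0$ on $(0,1)$, it follows that $\Psi_0<\kappa$ outside the compact set $\mathcal E$ where all moduli equal $2^{-1/2}$ and $\vartheta=0$.

Let $\mathcal U$ be a small open neighborhood of $\mathcal E$. On $\mathcal U$ we have $\omega>\frac12$ and $\max(U_1,U_2)\ge\frac12$, and $U_1-U_2$ has exactly two zeros on $\T$, both simple. So on $\mathcal U$ the function $\Psi_0$ is smooth and coincides with $\Psi_\lambda$ for $\lambda\le\frac12$. By \eqref{eq-theta} and continuity, $\partial_\vartheta^2\Psi_0\le-c$ there. Evenness and \eqref{eq-w} now give
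\[
\Psi_0\le\kappa-c\bigl((w_1-1)^2+\vartheta^2\bigr)\quad\text{on }\mathcal U.
\]
Also $|\langle a,b\rangle|\le C(|w_1-1|+|\vartheta|)$ on $\mathcal U$, because $|a_1b_1|^2-|a_2b_2|^2=w_1-1$. This proves the lemma on $\mathcal U$.

The complement of $\mathcal U$ is compact. The functions $\Psi_\lambda$, $\lambda>0$, are continuous, and on this complement they decrease to $\Psi_0<\kappa$ as $\lambda\to0$. Hence $\Psi_{\lambda_0}\le\kappa-c$ there for some $\lambda_0\in(0,\frac12]$.
\end{proof}

\begin{lemma}\label{lem-three}
For every $\varepsilon>0$ there is $\gamma>0$ with the following property. If $a,b\in\mathbb C^N$, $|a|,|b|\le1$, and $w_j\ge\varepsilon$ for at least three indices $j$, then $\Psi_{2\varepsilon}(a,b)\le\kappa-\gamma$.
\end{lemma}

\begin{proof}
Order the coordinates so that $w_1,w_2\ge w_3\ge w_4\ge\ldots$. Then
\[
\Psi_{2\varepsilon}(a,b)\le Q:=\int_\T\ln\max(U_1,U_2,2w_3)\,d\zeta .
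\]
The quantity $Q$ is a continuous function of the first three coordinates of $a$ and $b$, and these range over a compact set. So it suffices to show that $Q<\kappa$. Partition $\T$ into sets of measures $\ell_1,\ell_2,\ell_3$ on which the maximum equals $U_1$, $U_2$, and $2w_3$, respectively. We may assume that $\ell_1\ge\ell_2$.

Suppose that $\ell_1\ge\frac12$. For $t<\frac12$, the decreasing rearrangement of $\max(U_2,2w_3)$ is strictly less than $(w_2+w_3)(1+\cos\pi t)\le(2-w_1)(1+\cos\pi t)$. If $\ell_1<1$, then $Q<H(\ell_1)\le\kappa$ by Lemma~\ref{lem-H}. If $\ell_1=1$, then $Q=\ln\max(|a_1|^2,|b_1|^2)\le0$.

Suppose that $\ell_1<\frac12$, so that $\ell_3>0$. If $\ell_3\le\frac13$, then rearrangement, \eqref{eq-gibbs} and \eqref{eq-F1} give
\[
Q\le F(\ell_1)+F(\ell_2)+\ell_3\ln(4\ell_3)\le\kappa(1-\ell_3)+\ell_3\ln\tfrac43<\kappa .
\]
If $\ell_3>\frac13$, put $\ell_3'=\frac13$ and choose $\ell_j'\in[\ell_j,\frac12]$, $j=1,2$, with $\ell_1'+\ell_2'=\frac23$. Since $U_j\le2w_j$ and $w_3\le w_1,w_2$, we get from \eqref{eq-gibbs} and convexity that
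\[
Q\le\sum_{j=1}^3\ell_j'\ln(2w_j)\le\sum_{j=1}^3\ell_j'\ln(4\ell_j')\le\tfrac12\ln2+\tfrac16\ln\tfrac23+\tfrac13\ln\tfrac43<0.38<\kappa.\qedhere
\]
\end{proof}

\subsection{Restriction to random planes}

Let $f_1,f_2$ be homogeneous of degree $d$. For $X,Y\in\mathbb C^n$, we apply Lemma~\ref{lem-wronsk} to $u(z)=f_1(zX+Y)$ and $v(z)=f_2(zX+Y)$. Euler's identity shows that in this case
\begin{equation}\label{eq-plane}
B=\Omega(X,Y),\qquad W(z)=\frac1d\sum_{r<s}J_{rs}(zX+Y)(X_rY_s-X_sY_r).
\end{equation}

Fix $N\ge2$. Adding dummy variables, we may assume that $n>N$. For each $\bm$ with $|\bm|=2d$, fix an ordering $i_1,\ldots,i_n$ of the variables for which the numbers $m_j^*:=m_{i_j}$ are nonincreasing. For $\bp+\bq=\bm$, set
\[
\bp':=(p_{i_1},\ldots,p_{i_N}),\qquad\bq':=(q_{i_1},\ldots,q_{i_N}),\qquad l:=2d-|\bp'|-|\bq'| .
\]
The remaining entries of $\bp$ and $\bq$ do not exceed $m_{N+1}^*$. Also $(d-j)!/d!\le(e/d)^j$ for $0\le j\le d$. Therefore
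\begin{equation}\label{eq-weight}
\frac{\bp!\,\bq!}{(d!)^2}\le\frac{\bp'!\,\bq'!}{|\bp'|!\,|\bq'|!}\Bigl(\frac{e\,m^*_{N+1}}{d}\Bigr)^l .
\end{equation}

\begin{lemma}\label{lem-random}
Let $0<\lambda\le1$, and let $a,b$ be random vectors in the unit ball of $\mathbb C^N$. Suppose that their joint law does not change when the coordinates of $b$ are multiplied by arbitrary unimodular numbers. Then
\[
\sum_{\bp,\bq}\Bigl(\frac\lambda{16}\Bigr)^l|\Omega_{\bp\bq}|^2\,\E|a^{\bp'}b^{\bq'}|^2\le C(4N)^N\J\Bigl(d^{-4}\,\E e^{(2d-2)\Psi_\lambda(a,b)}+2^d\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\epsilon_i,\eta_i$, $i\le n$, be uniform on $\T$. Give each index $i$ a random label and define $(x_i,y_i)$ as follows.
\begin{itemize}
\item With probability $\frac12$, the label is ``zero'' and $(x_i,y_i)=(0,0)$.
\item With probability $\frac14$, the label is ``light'' and $(x_i,y_i)=\frac{\sqrt\lambda}2(1,\eta_i)$.
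\item For each $j\le N$, with probability $\frac1{4N}$, the label is $j$ and $(x_i,y_i)=(a_j,b_j)$.
\end{itemize}
All these choices are independent of each other and of $(a,b)$. Put $X_i=\epsilon_ix_i$ and $Y_i=\epsilon_iy_i$. We estimate $\E|\Omega(X,Y)|^2$ from both sides.

Averaging over the $\epsilon_i$ gives
\[
\E|\Omega(X,Y)|^2=\sum_\bm\E\Bigl|\sum_{\bp+\bq=\bm}\Omega_{\bp\bq}x^\bp y^\bq\Bigr|^2 .
\]
In the term with index $\bm$, keep only the event that $i_j$ has label $j$ for every $j\le N$ and that all other indices in $\operatorname{supp}\bm$ are light. This event has probability at least $(4N)^{-N}4^{-l}$. On it,
\[
x^\bp y^\bq=(\sqrt\lambda/2)^l\,a^{\bp'}b^{\bq'}\prod_{j>N}\eta_{i_j}^{q_{i_j}},
\]
and these random variables are orthogonal for distinct $\bq$. Thus the left-hand side of the lemma is at most $(4N)^N\E|\Omega(X,Y)|^2$.

For the upper bound we condition on $(a,b)$. Then $|zx_i+y_i|\le\nu(z)$ for all $i$, where $\nu^2=\max(\lambda,U_1,\ldots,U_N)$ on $|z|=1$ and $\nu=1.1$ on $|z|=\frac1{10}$. By \eqref{eq-plane}, averaging over the $\epsilon_i$ gives
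\[
d^2\,\E|W(z)|^2=\sum_\bm\E\Bigl|\sum_{r<s}a_{\bm-e_r-e_s}(J_{rs})\,(zx+y)^{\bm-e_r-e_s}(x_ry_s-x_sy_r)\Bigr|^2,
\]
where $r,s\in\operatorname{supp}\bm$. If $\operatorname{supp}\bm$ has $\sigma$ elements, the inner sum has $\binom\sigma2$ terms. It vanishes unless no index in $\operatorname{supp}\bm$ has the label ``zero'', an event of probability $2^{-\sigma}$. We have $|x_ry_s-x_sy_r|\le2$ and $4\binom\sigma22^{-\sigma}\le2$. So the Cauchy--Schwarz inequality yields
\[
\E|W(z)|^2\le2d^{-2}\J\,\nu(z)^{4d-4}.
\]
By Jensen's inequality, $\E M_r(W)^2\le\exp\int_\T\ln\E|W(r\zeta)|^2\,d\zeta$. Hence \eqref{eq-wronsk} gives
\[
\E|\Omega(X,Y)|^2\le C\J\bigl(d^{-4}e^{(2d-2)\Psi_\lambda(a,b)}+e^{d/5}1.1^{4d}\bigr).
\]
It remains to note that $e^{1/5}1.1^4<2$ and to average over $(a,b)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-algebr}}

Let $\lambda_0$ be the constant of Lemma~\ref{lem-two} and put $\varepsilon=\lambda_0/(32e)$. Split the sum defining $\|\Omega\|^2$ as $\Sigma_0+\Sigma_1+\Sigma_2$, according to whether $\bm=\bp+\bq$ satisfies
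\[
m_3^*=0,\qquad 1\le m_3^*\le\varepsilon d,\qquad\text{or}\qquad m_3^*>\varepsilon d .
\]
We show that each part is at most $Cd^{-4}e^{2\kappa d}\J$. Since $e^{2\kappa}>2.5$, terms of the form $d^C2^d\J$ are admissible. For $b$ uniform on the unit sphere of $\mathbb C^2$ and a fixed unit vector $a$, the variable $|\langle a,b\rangle|^2$ is uniform on $[0,1]$. Therefore
\begin{equation}\label{eq-sphere}
\int e^{-cd|\langle a,b\rangle|^2}\,db\le\frac1{cd}.
\end{equation}

\smallskip\noindent{\it The sum $\Sigma_0$.}
First let $n=2$, and let $a,b$ be unit vectors. The Cauchy--Schwarz inequality and summation of a geometric progression give
\[
|J_{12}(x)|^2\le\J\,\|x\|_\infty^{4d-4}\min\Bigl(2d,\frac{\|x\|_\infty^2}{\bigl||x_1|^2-|x_2|^2\bigr|}\Bigr).
\]
On $\T$, the function $\zeta(U_1-U_2)$ is a quadratic polynomial whose leading coefficient has modulus $\omega$. Hence $\int_\T\ln|U_1-U_2|\,d\zeta\ge\ln\omega$. For $(X,Y)=(a,b)$, we obtain from \eqref{eq-plane} and Lemma~\ref{lem-two} that
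\[
M_1(W)^2\le d^{-2}\J\min(2d,4/\omega)\,e^{(2d-2)\Psi_0(a,b)}\le Cd^{-2}\J e^{2\kappa d-cd|\langle a,b\rangle|^2}.
\]
Also $M_{1/10}(W)^2\le\J\,1.1^{4d}$. By \eqref{eq-wronsk} and \eqref{eq-sphere},
\[
\sup_a\int|\Omega(a,b)|\,db\le C\J^{1/2}\bigl(d^{-3}e^{\kappa d}+2^{d/2}\bigr).
\]
Consider the integral operator on the sphere with kernel $\Omega$. Since $|\Omega|$ is symmetric, the Schur test bounds its norm by the same quantity. This operator has rank at most two, so its Hilbert--Schmidt norm is at most $\sqrt2$ times its norm. As $\int|a^\bp|^2\,da=\bp!/(|\bp|+1)!$, we conclude that
\[
\|\Omega\|^2=(d+1)^2\iint|\Omega(a,b)|^2\,da\,db\le Cd^{-4}e^{2\kappa d}\J .
\]

For general $n$, we apply this to the restriction of $f$ to each coordinate plane $\operatorname{span}(e_r,e_s)$. The Jacobian of this restriction is the restriction of $J_{rs}$, so its coefficients are among those of $J_{rs}$. Summing over $r<s$ gives the bound for $\Sigma_0$.

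\smallskip\noindent{\it The sum $\Sigma_1$.}
Take $N=2$, and let $a,b$ be independent and uniform on the unit sphere of $\mathbb C^2$. Since $1\le m_3^*\le\min(l,\varepsilon d)$,
\[
\Bigl(\frac{e\,m_3^*}d\Bigr)^l=\Bigl(\frac{\lambda_0}{16}\Bigr)^l\Bigl(\frac{m_3^*}{2\varepsilon d}\Bigr)^l\le\Bigl(\frac{\lambda_0}{16}\Bigr)^l\,\frac{l\,2^{1-l}}{2\varepsilon d}\le\frac Cd\Bigl(\frac{\lambda_0}{16}\Bigr)^l .
\]
Moreover, $\bp'!\,\bq'!/(|\bp'|!\,|\bq'|!)\le(d+1)^2\,\E|a^{\bp'}b^{\bq'}|^2$. Combining \eqref{eq-weight}, Lemma~\ref{lem-random}, Lemma~\ref{lem-two} and \eqref{eq-sphere}, we get
\[
\Sigma_1\le Cd\,\J\bigl(d^{-5}e^{2\kappa d}+2^d\bigr).
\]

\smallskip\noindent{\it The sum $\Sigma_2$.}
Take $N=\lceil16e/\varepsilon\rceil$, which is an absolute constant, and $\lambda=32e/N\le2\varepsilon$. Since $m_{N+1}^*\le2d/N$, the last factor in \eqref{eq-weight} is at most $(\lambda/16)^l$. Divide the terms of $\Sigma_2$ into at most $(d+1)^{2N}$ groups according to the value of $(\bp',\bq')$.

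For a fixed group, let $a$ and $b$ have independent uniform arguments and moduli
\[
|a_j|^2=p_j'/|\bp'|,\qquad|b_j|^2=q_j'/|\bq'|,
\]
with $a=0$ if $\bp'=0$ and $b=0$ if $\bq'=0$. The number $\frac{|\bp'|!}{\bp'!}|a^{\bp'}|^2$ is the largest of the probabilities of a multinomial distribution with at most $(d+1)^N$ outcomes. Hence it is at least $(d+1)^{-N}$, and the same holds for $\bq'$ and $b$.

For $j=1,2,3$ we have $w_j\ge m_j^*/d>\varepsilon$. So Lemma~\ref{lem-three} gives $\Psi_\lambda(a,b)\le\kappa-\gamma$ with an absolute $\gamma>0$. Applying Lemma~\ref{lem-random} to each group, we arrive at
\[
\Sigma_2\le C(d+1)^{4N}\J\bigl(e^{(2d-2)(\kappa-\gamma)}+2^d\bigr)\le Cd^{-4}e^{2\kappa d}\J .
\]
The theorem follows.\qed

\begin{remark}\label{rem-explicit}
For an explicit constant, take $x_i=1$ and $y_i=\eta_i$ for all $i$ in the proof of Lemma~\ref{lem-random}. These are the random planes of \cite{Kos}. Using only $|B|\le M_1(W)$, the same computation gives
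\[
\|\Omega\|^2\le\sum_{\bp,\bq}|\Omega_{\bp\bq}|^2=\E|\Omega(X,Y)|^2\le\frac4{d^2}\binom{2d}2\,2^{4d-4}\J\le\frac{16^d}2\J .
\]
Together with \eqref{eq-gram} and the first inequality in \eqref{eq-deduce}, this yields $C_*(d)\ge2^{-12d}(d!)^{-4}$.
\end{remark}

\section{Proof of Theorem~\ref{th-scalar}}\label{sect-scalar}

The minimum of $\int_0^1U^2\,dt$ over monic polynomials $U$ of degree $m$ is $h_m$, and it is attained by the shifted Legendre polynomial.

Let $\nu$ be a measure of mass $\tau$ with density bounded by $1$. We use a classical contraction argument. The distribution function $\Phi$ of $\nu$ is $1$-Lipschitz and maps $\nu$ to the Lebesgue measure on $[0,\tau]$. For $U(t)=\prod_{i=1}^m(t-z_i)$ and real $t$, we have $|U(t)|\ge\prod_i|\Phi(t)-\Phi(\operatorname{Re}z_i)|$. Therefore
\begin{equation}\label{eq-1d}
\int|U|^2\,d\nu\ge\tau^{2m+1}h_m .
\end{equation}

The passage to several variables follows \cite{GM,Kos}. Let $\nu_j$ be the restriction of $\mu_j$ to a large interval $[-R,R]$, and let $\tau_j$ be its mass. Expand $g$ in products of the monic orthogonal polynomials of $\nu_1,\ldots,\nu_n$. For $|\bm|=k$, the coefficient with index $\bm$ is $a_\bm(g)$. By orthogonality and \eqref{eq-1d},
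\[
\int g^2\,d\mu\ge\int g^2\,d\nu_1\ldots d\nu_n\ge\sum_{|\bm|=k}a_\bm(g)^2\prod_{j=1}^n\tau_j^{2m_j+1}h_{m_j}.
\]
Letting $R\to\infty$ gives the first inequality. The second follows from $h_0=1$ and
\[
\frac{h_{m+1}}{h_m}=\frac{(m+1)^2}{4(2m+1)(2m+3)}\ge\frac1{16}.
\]
This completes the proof.\qed

\section{The extremal example}\label{sect-example}

The pair $(x_1^d,x_2^d)$ gives a finite upper bound for each $d$, already for the uniform measure on the square. So it suffices to treat $d\ge6$. The construction rests on the classical factorization of a sum or difference of two Chebyshev polynomials in separate variables into linear and quadratic factors.

\begin{example}\label{ex-main}
Let $k=d-4$, and let $t_j=\pi(2j-k-1)/(2k)$, $j=1,\ldots,k$, be the midpoints of $k$ equal subintervals of $[-\frac\pi2,\frac\pi2]$. Put
\[
p(u)=\prod_{j=1}^k2\sin\frac{u-t_j}2,\qquad q(u)=\prod_{j=1}^k2\cos\frac{u-t_j}2 .
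\]
Then $p(u)q(u)=\pm2\sin k(u-t_j)$ for each $j$. Define
\[
P(x,y)=(2y-2x)^{k\bmod2}\prod_{t_j>0}4\bigl(x^2+y^2-2xy\cos t_j-\sin^2t_j\bigr),\qquad Q(x,y)=P(-x,y).
\]
Write $x=\cos\varphi$, $y=\cos\psi$, $u=\varphi+\psi$, and $v=\varphi-\psi$. Pairing $t_j$ with $-t_j$ shows that
\[
P=p(u)p(v),\qquad Q=q(u)q(v).
\]
Finally, let $h=(1-x^2)(1-y^2)$ and $g=(hP,hQ)$. Both components of $g$ have degree $d$.

\smallskip\noindent{\it The Jacobian is small.}
Let $R=|p'q|+|pq'|+|pq|$, which is $2\pi$-periodic. We have
\[
p'(u)q(u)=\sum_{j=1}^k\pm\sin k(u-t_j)\cot\frac{u-t_j}2,
\qquad
\sin ks\,\cot\frac s2=\sum_{|m|<k}e^{ims}+\cos ks .
\]
So the $m$-th Fourier coefficient of $p'q$ vanishes for $|m|>k$, and otherwise its modulus is at most $|\sum_j\pm e^{-imt_j}|$. The nodes $t_j$ are spaced by $\pi/k$. Hence the squares of these bounds add up to $2k^2$ over any $2k$ consecutive values of $m$. Thus $\int_0^{2\pi}|p'q|^2\,du\le6\pi k^2$. Since $|(pq)'|\le2k$, it follows that
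\[
\int_0^{2\pi}R^2\,du\le Cd^2 .
\]

Let $\{\cdot,\cdot\}$ denote the Jacobian determinant in the variables $(\varphi,\psi)$, and let $J_g$ be that of $g$ in the variables $(x,y)$. Then
\[
J_g\sin\varphi\sin\psi=h^2\{P,Q\}+hP\{h,Q\}+hQ\{P,h\}.
\]
Each term on the right is at most $ChR(u)R(v)$ in absolute value, and $h=\sin^2\varphi\sin^2\psi$. Therefore $|J_g|\le CR(u)R(v)$ on $[-1,1]^2$, and
\begin{equation}\label{eq-small}
\int_{[-1,1]^2}J_g^2\,dx\,dy\le C\Bigl(\int_0^{2\pi}R^2\,du\Bigr)^2\le Cd^4 .
\end{equation}

\smallskip\noindent{\it The leading parts are far from proportional.}
The leading homogeneous part of $P$ is $P^\circ=\prod_j2(y-e^{it_j}x)$. Let $a=(-1,1)/\sqrt2$ and $b=(1,1)/\sqrt2$. The function $\ln(1+\cos t)$ is concave, and its mean over $[-\frac\pi2,\frac\pi2]$ is $\kappa$. Hence
\[
|P^\circ(a)|^2=4^k\prod_j(1+\cos t_j)\ge4^ke^{\kappa k}.
\]
Also $|P^\circ(b)/P^\circ(a)|=\prod_j|\tan(t_j/2)|\le\tan\frac\pi8<\frac12$. By the Cauchy--Schwarz inequality, the polynomial $\Omega_g$ associated with $g$ satisfies
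\begin{equation}\label{eq-large}
\|\Omega_g\|\ge|\Omega_g(a,b)|=\tfrac1{16}\bigl|P^\circ(a)^2-P^\circ(b)^2\bigr|\ge c\,4^de^{\kappa d}.
\end{equation}

\smallskip\noindent{\it Conclusion.}
Let $f(x,y)=g(2x,2y)$, and let $\mu$ be uniform on $[-\frac12,\frac12]^2$. Then $\Omega_f=4^d\Omega_g$. From \eqref{eq-gram}, \eqref{eq-small} and \eqref{eq-large} we obtain
\[
\int\det G(\nabla f_1,\nabla f_2)\,d\mu=4\int_{[-1,1]^2}J_g^2\,dx\,dy\le Cd^4,
\qquad
\det G(D^df_1,D^df_2)\ge c\,(d!)^4\theta^d .
\]
Thus $C_*(d)\le C\theta^{-d}((d-1)!)^{-4}$, which finishes the proof of Theorem~\ref{th-main}. In view of \eqref{eq-deduce}, the same pair shows that Theorem~\ref{th-algebr} is also optimal up to an absolute factor.
\end{example}

\end{document}
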